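\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dT}{\partial_T}
\DeclareMathOperator{\dev}{dev}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{co}{Corollary}
\theoremstyle{definition}
\newtheorem*{rk}{Remark}

\begin{document}

\title{Tits Boundaries of a CAT(0) Group Need Not Be Homeomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Croke and Kleiner showed that a CAT(0) group does not determine its visual boundary. For the groups they studied, however, the topological type of the Tits boundary does not depend on the action. Xie later proved that, for $2$-complexes, the union of all circles in the Tits boundary is a quasi-isometry invariant. This leaves the question of whether the whole Tits boundary is determined, up to homeomorphism, by the group.

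We show that it is not, even among free actions on piecewise Euclidean $2$-complexes. The new boundary can be described in terms of the diagonal action which Guilbault and Mooney used to compare visual boundaries. We find two actions of one group whose diagonal preserves a third CAT(0) complex. The Tits boundary of this complex has a component isometric to $\R$, while neither of the original Tits boundaries has a component homeomorphic to $\R$.
\end{abstract}

\maketitle

This paper answers the following question.\medskip

\noindent\textbf{The Tits Boundary Question.} \emph{If a group acts geometrically on two CAT(0) spaces, must their Tits boundaries be homeomorphic?}\medskip

\noindent The corresponding question for visual boundaries was asked by Gromov \cite{Gromov} and answered in the negative by Croke and Kleiner \cite{CK00}. Their example changes the Tits metric but not its topological type. As Guilbault and Mooney point out \cite[Section~1.5]{GM2}, the same is true for all of the admissible groups of \cite{CK02}. The general results we know of, which are recalled below, all assert that some part of the Tits boundary is preserved. To our knowledge, no group with two topologically distinct Tits boundaries has been found before.

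\begin{ThmA}
There is a group which acts freely and geometrically on two CAT(0) piecewise Euclidean $2$-complexes whose Tits boundaries are not homeomorphic.
\end{ThmA}

An arbitrarily small change of metric is enough.

\begin{co}
For every $\epsilon>0$, the two complexes in Theorem~A can be chosen so that there is an equivariant $(1+\epsilon)$-bi-Lipschitz homeomorphism between them.
\end{co}

\begin{rk}
The homeomorphisms ruled out by Theorem~A are not required to be equivariant. On the other hand, the components which distinguish our boundaries are contractible, and we do not decide whether the \emph{homotopy} type of the Tits boundary is an invariant of the group.
\end{rk}

\section{Introduction}

\subsection{CAT(0) groups and their Tits boundaries}

An action is \emph{geometric} if it is proper, cocompact and isometric. The \emph{Tits boundary} $\dT X$ of a proper CAT(0) space $X$ is the set of asymptote classes of geodesic rays, with the length metric induced by the angle. Each of its components is a complete geodesic CAT(1) space \cite[Theorem~II.9.20]{BH}. A \emph{circle} in $\dT X$ is a subspace homeomorphic to $S^1$. A \emph{flat sector} in $X$ is an isometrically embedded Euclidean sector whose angle lies strictly between $0$ and $\pi$. The rays in a flat sector determine a geodesic segment of $\dT X$, its \emph{ideal arc}.

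Much of $\dT X$ is known to depend only on the group. Kleiner \cite{Kleiner} proved this for its dimension. Xie \cite{Xie} proved that quasi-isometric CAT(0) $2$-complexes have bi-Lipschitz equivalent \emph{cores}, the core being the union of the circles in the Tits boundary. In any dimension, Kleiner and Lang \cite{KL} showed that a quasi-isometry matches up the top-dimensional cycles. Fern\'os, Futer and Hagen \cite{FFH} showed that certain deformations of the metric on a cube complex preserve the homotopy type of its Tits boundary. Theorem~A says that Xie's theorem does not extend from the core to the whole boundary.

\subsection{Diagonal actions}

Suppose $G$ acts geometrically on $X_1$ and $X_2$. The idea of Guilbault and Mooney \cite{GM1,GM2} is to let $G$ act diagonally on $X_1\times X_2$ with the $l_2$-metric. The limit set of this action maps onto both visual boundaries. In \cite[Section~2]{GM2} they study these maps by working on the graph of an equivariant map $X_1\to X_2$.

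One of our complexes can be described as such a graph, with its intrinsic geometry. Let $X_1$ and $X_2$ be piecewise Euclidean complexes, and let $f:X_1\to X_2$ be an equivariant homeomorphism taking cells affinely to cells. Over each cell, the graph of $f$ is a Euclidean cell in $X_1\times X_2$. These cells form a piecewise Euclidean complex $X_\Delta$, which we call the \emph{diagonal complex}. The diagonal action of $G$ on $X_\Delta$ is geometric. In general there is no reason for $X_\Delta$ to be CAT(0), but in our examples it will be.

\subsection{The strategy}

Guilbault and Mooney warn that the image of a geodesic ray under a quasi-isometry might wind around a flat. We arrange for such winding to happen in both factors, in opposite senses.

Our complexes contain an infinite flat surface tiled by triangles of sizes $2^i3^j$, where $i,j\ge0$. If all integers $i,j$ are allowed, the triangles tile the universal cover of the punctured plane. Only those of integer size fit into the complex. Multiplying all sizes by $2$ or by $3$ rotates the tiling through an angle $\theta(2)$ or $\theta(3)$, and these angles depend on the metric.

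If the two angles have the same sign, then the triangles of integer size spiral away from every radial ray. If they have opposite signs, then these triangles contain a tail of every radial ray, and the radial rays form a line in the Tits boundary. Both angles will be negative in $X_1$ and both positive in $X_2$. In the diagonal complex the signs will be opposite.

\subsection{The main results}

Apart from standard material in \cite{BH}, we need only the following facts. Part (1) expresses the fact that $\dT X$ has dimension at most one \cite{Kleiner,Xie}. Part (2) is the flat sector theorem of \cite{Xie}.

\begin{Thm}[Kleiner, Xie]\label{thm:xie}
Let $X$ be the universal cover of a finite, locally CAT(0), piecewise Euclidean $2$-complex.
\begin{enumerate}
\item Every closed ball of radius less than $\pi/2$ in $\dT X$ is an $\R$-tree.
\item If $\gamma:[0,h]\to\dT X$ is a geodesic with $h\le\pi$ and $0<\epsilon<h/2$, then $\gamma([\epsilon,h-\epsilon])$ is the ideal arc of a flat sector.
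\end{enumerate}
\end{Thm}

Here is the precise form of our result.

\begin{Thm}[Main Theorem]\label{thm:main}
There are a group $G$, free geometric actions of $G$ on CAT(0) piecewise Euclidean $2$-complexes $X_1$ and $X_2$, and an equivariant cellwise affine homeomorphism $X_1\to X_2$, with the following properties.
\begin{enumerate}
\item The diagonal complex $X_\Delta$ is CAT(0).
\item Every component of $\dT X_1$ or $\dT X_2$ either contains a circle or has diameter less than $\pi$.
\item Some component of $\dT X_\Delta$ is isometric to $\R$.
\end{enumerate}
\end{Thm}

\subsection{Relationship to earlier constructions}

Tits components which are intervals, and which meet the boundary of no flat, were found by Hummel and Schroeder \cite{HS} and by Croke and Kleiner \cite{CK02}. The self-similar templates of \cite{CK02} are the closest precedent for our surfaces. Those templates are chains of flat pieces, whereas ours are two-dimensional arrays, which allows the interval to have infinite length. Gluing tori in the pattern of a triangulation is in the spirit of the presentations of Dicks and Leary \cite{DL}. Propagating triangles of changing size through copies of $\Z^2$ recalls the snowflake diagrams of Brady and Bridson \cite{BB}. The geometry in Section~\ref{sec:spiral} is that of similarity structures on the torus, as in Thurston's notes \cite{Thurston}. Cashen \cite{Cashen} used a logarithmic spiral, in a setting with no cocompact action, to disturb the topology of the contracting boundary.

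\section{Diagonal Complexes are CAT(0)}

\subsection{The complexes}

Let $\widetilde\T$ be the tiling of the plane by equilateral triangles, colored black and white so that neighbors have different colors. Its edges fall into three parallel classes, which we call \emph{types} $1$, $2$ and $3$. Orient each edge so that its black triangle is on the left. The boundary of every triangle is then a directed cycle. Let $\T$ be the triangulated torus obtained by dividing $\widetilde\T$ by five times its lattice of translations.

Let $\ell=(\ell_1,\ell_2,\ell_3)$ be a triple of positive numbers. The \emph{black model} and the \emph{white model} are the Euclidean triangles whose sides of types $1,2,3$ have lengths
\[
(\ell_1,\,3\ell_2,\,2\ell_3)\qquad\text{and}\qquad(\ell_1,\,4\ell_2,\,3\ell_3)
\]
respectively. Write $A_k$ and $B_k$ for the angles opposite the side of type $k$ in the black and the white model. We call $\ell$ \emph{acute} if both models exist and all six angles lie strictly between $36^\circ$ and $90^\circ$. All triples will be acute from now on. A copy of a model scaled by a factor $m$ has \emph{size} $m$.

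To each triangle $\tau$ of $\T$ we assign a flat torus $T_\tau$. Let $v_1,v_2,v_3$ be the side vectors of the model of the same color, with $v_1+v_2+v_3=0$. Set
\[
T_\tau=\R^2/\langle v_2/3,\,v_3/2\rangle\ \text{ if $\tau$ is black},\qquad
T_\tau=\R^2/\langle v_2/4,\,v_3/3\rangle\ \text{ if $\tau$ is white}.
\]
In both cases $v_1$ is a primitive lattice vector. So for each $k$, the line $\R v_k$ projects to an oriented simple closed geodesic of length $\ell_k$, the \emph{seam} of type $k$. The seams of types $2$ and $3$ meet only at the origin.

Whenever $\tau$ and $\tau'$ share an edge of type $k$, glue the type $k$ seams of $T_\tau$ and $T_{\tau'}$ by the isometry which preserves orientations and origins. Call the result $Y(\ell)$. All the origins become one point $y_0$, and no other point is identified with them. After subdivision along the seams, $Y(\ell)$ is a finite piecewise Euclidean $2$-complex. Let $X(\ell)$ be its universal cover.

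For any two triples, the linear maps between corresponding tori fit together to give a cellwise affine homeomorphism $Y(\ell)\to Y(\ell')$. Thus a single group
\[
G=\pi_1Y(\ell)
\]
acts freely and geometrically on every $X(\ell)$, and these spaces are related by equivariant cellwise affine homeomorphisms.

\subsection{Links}

\begin{lemma}\label{lem:links}
Every locally injective loop in the link of a point of $Y(\ell)$ has length at least $2\pi$. A loop of length exactly $2\pi$ is one of the following:
\begin{itemize}
\item[(a)] the circle of directions at a point of one torus;
\item[(b)] two half circles, from two tori with a common seam, joining the two directions along that seam;
\item[(c)] six arcs, with the types and angles of the six corners at a vertex of $\T$, in the same cyclic order.
\end{itemize}
Case (c) occurs only at $y_0$.
\end{lemma}

\begin{proof}
Let $M$ be the graph with a vertex for each edge of $\T$ and an edge for each corner of a triangle. The edge for a corner joins the two sides forming that corner, and its length is the corresponding model angle. Each triangle $\tau$ contributes a $3$-cycle $M_\tau$ of length $\pi$, and these $3$-cycles have no edges in common.

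In the circle of directions of $T_\tau$, consecutive directions among $\pm v_1,\pm v_2,\pm v_3$ have the form $v_k,-v_l$ with $k\ne l$. They are separated by the model angle between the sides of types $k$ and $l$. Hence the link $L$ of $y_0$ is a double cover of $M$, in which every edge joins the forward direction of one seam to the backward direction of another. The link of any other point consists of circles of directions in tori, glued only at directions along seams. It therefore has a length-preserving immersion into $L$. So it is enough to study a closed edge path $\gamma$ in $M$ which never backtracks and has an even number of edges.

First let $c$ be a simple cycle in $M$ other than an $M_\tau$. It has at most two edges in each $M_\tau$, so it follows a simple cycle in the dual graph of $\T$. In the planar honeycomb, every simple cycle of length less than ten is a hexagon, and essential cycles in the dual graph of $\T$ have length at least ten. If the dual cycle has length at least ten, then $c$ is longer than $10\cdot36^\circ=2\pi$. Otherwise it circles a vertex of $\T$. In each of the six triangles, $c$ then uses either the corner at that vertex, of angle $\alpha$ say, or the other two corners, of total angle $\pi-\alpha>\alpha$. The six corners at a vertex have angles $A_1,A_2,A_3,B_1,B_2,B_3$, whose sum is $2\pi$. So $c$ has length at least $2\pi$, with equality only if it consists of these six corners.

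If the image of $\gamma$ contains such a cycle $c$, then $\gamma$ has length at least $2\pi$, and equality gives (c). If the image contains two different cycles $M_\tau$, then again the length is at least $2\pi$. Equality now forces $\gamma$ to go once around each of two $3$-cycles with a common vertex, which gives (b). In the remaining case the image is a single $M_\tau$. Since $\gamma$ has an even number of edges, it goes around at least twice, and equality gives (a).

A loop as in (c) enters some torus along its seam of type $2$ and leaves along its seam of type $3$, or the reverse. These seams meet only at the origin.
\end{proof}

\subsection{Diagonals}

\begin{prop}\label{prop:diagonal}
If $\ell$ is acute, then $X(\ell)$ is CAT(0). If $\ell$ and $\ell'$ are acute, then the diagonal complex of $X(\ell)$ and $X(\ell')$ is $X(\ell'')$, where
\[
\ell''_k=\sqrt{\ell_k^2+\ell_k'^2},
\]
and $\ell''$ is acute.
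\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:links}, the link condition and the Cartan--Hadamard Theorem \cite[Chapters~II.4 and~II.5]{BH}.

On each torus, the metric of the diagonal complex is the sum of the two quadratic forms. So the squared side lengths of the models add, which gives the formula for $\ell''$. In a triangle with sides $a,b,c$, the angle opposite $a$ lies strictly between $36^\circ$ and $90^\circ$ exactly when
\[
0<b^2+c^2-a^2<2bc\cos36^\circ .
\]
Add these inequalities for two triangles and use $bc+b'c'\le\sqrt{b^2+b'^2}\,\sqrt{c^2+c'^2}$. The result is the same pair of inequalities for their diagonal.
\end{proof}

\section{Spiral Surfaces}\label{sec:spiral}

\subsection{Polar coordinates}

Suppose a black triangle of size $m$ shares a side of type $1$, $2$ or $3$ with a white triangle. Comparing side lengths shows that the white triangle has size
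\begin{equation}\label{eq:sizes}
m,\qquad \tfrac34m,\qquad\text{or}\qquad\tfrac23m
\end{equation}
respectively. Give one black triangle of $\widetilde\T$ size $1$, and assign sizes to the others by this rule. The assignment is consistent, because a circuit around a vertex crosses each type once from black to white and once from white to black. Make every triangle a copy of its model of the assigned size. The angle sum at each vertex is $2\pi$, so we obtain a flat, incomplete surface $\Sigma(\ell)$.

Starting from a black triangle, crossing a side of type $1$ and then a side of type $2$ multiplies the size by $4/3$. Crossing type $1$ and then type $3$ multiplies it by $3/2$. The corresponding translations form a basis for the lattice of $\widetilde\T$. Since
\[
2=\tfrac43\cdot\tfrac32\qquad\text{and}\qquad 3=\tfrac43\cdot\bigl(\tfrac32\bigr)^2,
\]
we may identify this lattice with the multiplicative group $\{2^i3^j\mid i,j\in\Z\}$. The element $m$ acts on $\Sigma(\ell)$ as a similarity of ratio $m$. For each such $m$ there is exactly one triangle of each color with size $m$.

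\begin{lemma}\label{lem:polar}
The surface $\Sigma(\ell)$ is isometric to the universal cover of $\C\setminus\{0\}$. In suitably oriented polar coordinates $(r,\vartheta)\in(0,\infty)\times\R$, the element $m$ acts by
\[
(r,\vartheta)\mapsto(mr,\,\vartheta+\theta(m)),
\]
where $\theta$ is the homomorphism to $\R$ given by $\theta(4/3)=A_3-B_3$ and $\theta(3/2)=B_2-A_2$.
\end{lemma}

\begin{proof}
Let $\dev:\Sigma(\ell)\to\C$ be a developing map. The lattice acts on $\C$ by commuting orientation-preserving similarities, not all of ratio one. These have a common fixed point, which we take to be $0$. The radial vector field pulls back to $\Sigma(\ell)$ and descends to the quotient torus. All its zeros have index $1$, so by the Poincar\'e--Hopf Theorem it has none. Thus $\dev$ misses $0$. The metric $|dz|/|z|$ also descends to the torus, so its pullback to $\Sigma(\ell)$ is complete. Hence $\dev$ is a covering of $\C\setminus\{0\}$, and the lattice acts as stated for some homomorphism $\theta$.

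Let $b$ be a black triangle and $w$ its neighbor across the side of type $1$. The triangles $b$, $w$ and $\frac43b$ are consecutive around one end of that side. The type $3$ sides of $b$ and $\frac43b$ form a path through this vertex, and the angle between them is
\[
A_2+B_3+A_1=\pi+B_3-A_3 .
\]
The element $4/3$ takes the first edge of this path to the second, so it rotates by $\pm(B_3-A_3)$. At the other end of the common side, the same argument with $b$, $w$, $\frac32b$ and the edges of type $2$ shows that $3/2$ rotates by $\pm(B_2-A_2)$. The three triangles lie to the left of one path and to the right of the other, so the two signs are opposite. This proves the formulas modulo $2\pi$.

Finally, each of $4/3$ and $3/2$ moves a vertex to an adjacent vertex, and a segment which misses $0$ subtends an angle less than $\pi$. So the formulas hold in $\R$.
\end{proof}

It follows that on a triangle of size $2^i3^j$ we have
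\begin{equation}\label{eq:position}
\log r=i\log2+j\log3+O(1),\qquad \vartheta=i\,\theta(2)+j\,\theta(3)+O(1),
\end{equation}
with constants depending only on $\ell$. We call
\[
\theta(2)=(B_2-A_2)-(B_3-A_3),\qquad\theta(3)=2(B_2-A_2)-(B_3-A_3)
\]
the \emph{twists} of $\ell$. Two vertices of a triangle differ by $4/3$, by $3/2$, or by the quotient of these, up to inversion. The difference of their $\vartheta$-coordinates is therefore $\pm(B_k-A_k)$ for some $k$. In particular, $\vartheta$ varies by less than $54^\circ$ on each triangle.

\subsection{The three spaces}

Let $X_1=X(6,2,3)$ and $X_2=X(12,4,4)$. By Proposition~\ref{prop:diagonal}, their diagonal complex is $X_\Delta=X(6\sqrt5,2\sqrt5,5)$. The law of cosines gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\cos A_2&\cos A_3&\cos B_2&\cos B_3\\ \hline
X_1&1/2&1/2&53/108&19/96\\
X_2&1/3&7/9&1/9&2/3\\
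X_\Delta&\sqrt5/6&13/18&17/(36\sqrt5)&55/96
\end{array}
\]
In degrees, rounded to one decimal place, the angles and twists are
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc|rr}
 &A_1&A_2&A_3&B_1&B_2&B_3&\theta(2)&\theta(3)\\ \hline
X_1&60.0&60.0&60.0&40.8&60.6&78.6&-18.0&-17.4\\
X_2&70.5&70.5&38.9&48.2&83.6&48.2&3.8&16.9\\
X_\Delta&68.1&68.1&43.8&47.1&77.8&55.0&-1.6&8.1
\end{array}
\end{equation}
In particular, all three triples are acute.

\section{Notes on Flat Sectors}

In this section $X=X(\ell)$. The first lemma is a standard property of $2$-complexes, and we include its short proof.

\begin{lemma}\label{lem:overlap}
Two flat sectors in $X$ with the same ideal arc contain a common flat sector with that ideal arc.
\end{lemma}

\begin{proof}
Call the sectors $S$ and $S'$, and let $D$ be the distance between their apexes. By convexity of the metric, the natural isometry $S\to S'$ moves each point by at most $D$. Let $x\in S$ be at distance greater than $D+1$ from the sides of $S$, and let $c$ be the circle of radius $D+1$ about $x$ in $S$. Sliding along geodesics moves $c$ into $S'$ without crossing $x$. If $x\notin S'$, then $c$ is null-homotopic in $X\setminus\{x\}$. But radial projection from $X\setminus\{x\}$ to the link of $x$ takes $c$ homeomorphically onto a cycle in a graph. Hence $x\in S'$.
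\end{proof}

The universal cover of each torus $T_\tau$ lifts to isometrically embedded copies of $\R^2$ in $X$, which we call \emph{planes}. Every $2$-cell lies in exactly one plane, and each plane has the color of its triangle $\tau$. The seams lift to geodesic lines, which we call \emph{branch lines}. The branch lines of a plane run in three directions, parallel to the sides of its model. A point on no branch line has a neighborhood which is a Euclidean disk.

Let $S$ be a flat sector or a flat half-plane in $X$. A \emph{tile} of $S$ is an intersection of $S$ with a plane, provided this intersection has nonempty interior in $S$. Tiles are convex, and they form a locally finite cover of $S$. At an interior point of $S$, the directions in $S$ form a loop of length $2\pi$ in the link. By Lemma~\ref{lem:links}, the point is of one of three kinds.
\begin{itemize}
\item[(a)] It is interior to a tile.
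\item[(b)] It lies on a \emph{crease}, that is, a maximal segment of a branch line along which a black tile meets a white tile.
\item[(c)] It is a \emph{node}. It lies over $y_0$, and six creases leave it, with the same types and angles as the edges at a vertex of $\Sigma(\ell)$.
\end{itemize}
Each end of a crease is a node, lies on the boundary of $S$, or goes off to infinity.

\begin{lemma}\label{lem:triangle}
Suppose that a tile of $S$ has a side with nodes at both ends. Regard $S$ as a subset of $\R^2$. Then the lines containing this side and the two adjacent sides bound a triangle which contains the tile and is similar to its model. If this triangle lies in the interior of $S$, then it equals the tile, its vertices are nodes, and its size is an integer.
\end{lemma}

\begin{proof}
The angles of the tile at the two nodes are acute. So the three sides are pairwise non-parallel and have three different types. They bound a triangle similar to the model, which contains the tile by convexity.

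If the triangle lies in the interior of $S$, then every vertex of the tile is a node. A convex polygon with only acute angles is a triangle, so the tile is the whole triangle. If its size is $m$, then its side of type $1$ has length $m\ell_1$. This side projects to a path which runs along a seam of length $\ell_1$ from the origin to the origin. Hence $m$ is an integer.
\end{proof}

\section{Tits Boundaries of the Complexes}

\subsection{Overview of Proof}

There are two cases, according to the signs of the twists. In Section~\ref{sec:equal} we assume that the signs agree. A long arc in a component without circles bounds a wide flat sector, and we find in this sector an infinite chain of triangular tiles. When the chain is copied into $\Sigma(\ell)$, its angular coordinate stays bounded. This is incompatible with the fact that tiles have integer size.

In Section~\ref{sec:opposite} we assume that the signs differ. A tail of every radial ray of $\Sigma(\ell)$ then maps into $X(\ell)$, and we get a local geodesic $\R\to\dT X(\ell)$. We show that nothing branches off this geodesic and that it does not close up. The results are combined in Section~\ref{sec:end}.

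\subsection{Twists of Equal Sign}\label{sec:equal}

\begin{prop}\label{prop:equal}
If $\theta(2)\theta(3)>0$, then every component of $\dT X(\ell)$ which contains no circle has diameter less than $\pi$.
\end{prop}

\begin{proof}
Choose $\varphi<180^\circ$ greater than $144^\circ$ and greater than every sum $A_k+B_l$. Suppose that a component $Z$ contains no circle and has diameter greater than $\varphi$. By Theorem~\ref{thm:xie}(2), there is a flat sector $S$ of angle $\varphi$ whose ideal arc lies in $Z$. Identify $S$ with a convex cone in $\R^2$ with apex $0$. Thus $x+S$ lies in the interior of $S$ whenever $x$ does.

Every tile of $S$ is bounded. Otherwise it would contain a ray in a plane, and $Z$ would contain the boundary circle of that plane. It follows that every crease is bounded too.

\smallskip
\emph{Step 1: $S$ contains a node.} Suppose not. Then each crease joins the two sides of $S$, and the creases are disjoint in the interior of $S$. They form an infinite sequence leaving every compact set, because the tiles are bounded. Any two segments joining the two sides of $S$ make an angle of less than $180^\circ-\varphi<36^\circ$. Two consecutive creases lie in branch lines of a common plane, and non-parallel branch lines of a plane make an angle greater than $36^\circ$. So the branch lines containing the creases are all parallel in $X(\ell)$.

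The union $P$ of all lines parallel to these is convex and splits off a factor $\R$ \cite[Theorem~II.2.14]{BH}. Hence $\dT P$ is a suspension. Since $P$ contains a plane, this suspension is connected and contains a circle. Since $P$ contains all the creases, it contains a tail of the ray bisecting $S$. Therefore $\dT P\subset Z$, a contradiction.

\smallskip
\emph{Step 2: $S$ contains an infinite chain of triangular tiles.} Let $x$ be a node. Any two consecutive angles at $x$ add up to less than $\varphi$. So two consecutive creases at $x$ point into $x+S$. They are bounded and stay in the interior of $S$, so they end at nodes. The triangle which Lemma~\ref{lem:triangle} assigns to the tile between them lies in $x+S$. This tile is therefore a triangle $\tau_0$ in the interior of $S$, whose vertices are nodes.

Suppose that such a tile $\tau_n$ has been chosen. Consecutive outward normals of $\tau_n$ make angles less than $144^\circ$, so some side $e$ has its outward normal $\nu$ in the cone $S$. Apply Lemma~\ref{lem:triangle} to the tile on the other side of $e$. The resulting triangle is acute, so its third vertex is a point of $e$ plus a positive multiple of $\nu$. Hence the triangle lies in the interior of $S$, and it is a tile $\tau_{n+1}$ of the same kind.

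Let $c_n$ be the circumcenter of $\tau_n$. Since the triangles are acute, the segment $[c_n,c_{n+1}]$ lies in $\tau_n\cup\tau_{n+1}$, and $c_{n+1}-c_n$ is a positive multiple of $\nu$. Thus a linear function which is positive on $S\setminus\{0\}$ increases strictly along the path $\gamma$ through $c_0,c_1,c_2,\dots$. In particular the tiles $\tau_n$ are distinct. By local finiteness they leave every compact set, and so does $\gamma$.

\smallskip
\emph{Step 3: The chain cannot exist.} Let $m_0$ be the size of $\tau_0$. Start at the triangle of $\Sigma(\ell)$ which has size $1$ and the color of $\tau_0$, and cross edges of the same types as the chain does. This gives a chain of triangles in $\Sigma(\ell)$, of sizes $2^{i_n}3^{j_n}$ say. By \eqref{eq:sizes}, the size of $\tau_n$ is $m_02^{i_n}3^{j_n}$. This is an integer by Lemma~\ref{lem:triangle}, so $i_n$ and $j_n$ are bounded below.

The creases at a node are arranged like the edges at a vertex of $\Sigma(\ell)$. So consecutive triangles are glued in the same way in the two chains, and the new chain develops onto the image of the old one under a similarity $h:\R^2\to\C$. In particular, $\gamma$ corresponds to a path in $\Sigma(\ell)$ which develops onto $h\circ\gamma$. This last path goes to infinity inside the sector $h(S)$, whose angle is less than $\pi$. Along it, $r\to\infty$ and $\vartheta$ stays bounded.

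By \eqref{eq:position}, the sequence $i_n\theta(2)+j_n\theta(3)$ is bounded. The twists have the same sign, and $i_n,j_n$ are bounded below, so $i_n$ and $j_n$ are bounded. By \eqref{eq:position} again, this contradicts $r\to\infty$.
\end{proof}

\subsection{Twists of Opposite Sign}\label{sec:opposite}

\begin{prop}\label{prop:opposite}
Suppose that $\theta(2)\theta(3)<0$ and that $A_k\ne B_l$ for all $k$ and $l$. Then some component of $\dT X(\ell)$ is isometric to $\R$.
\end{prop}

The second hypothesis is used only through the following lemma.

\begin{lemma}\label{lem:noray}
Suppose that $A_k\neq B_l$ for all $k$ and $l$. Then $\Sigma(\ell)$ contains no straight ray of infinite length each of whose segments in a triangle is parallel to a side of that triangle.
\end{lemma}

\begin{proof}
If such a ray crossed an edge transversally at an interior point, the acute angle at the crossing would equal both some $A_k$ and some $B_l$. Since triangles are bounded, the ray must therefore pass through a vertex.

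A direction at a corner of a triangle which points into the closed triangle and is parallel to a side runs along one of the two sides at that corner. So two edges at the vertex make an angle of $\pi$. But one or two consecutive angles at a vertex add up to less than $\pi$, and hence four or five add up to more. Three consecutive angles add up to $\pi\pm(B_k-A_k)$ for some $k$, which is not $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opposite}]
Write $X=X(\ell)$ and $\Sigma=\Sigma(\ell)$.

\smallskip
\emph{Step 1: A local geodesic in $\dT X$.} Consider triangles of size $2^i3^j$ which meet a region where $\vartheta$ is bounded. By \eqref{eq:position}, they satisfy $i|\theta(2)|=j|\theta(3)|+O(1)$. So $i$ and $j$ both tend to $+\infty$ as $r\to\infty$. Hence there is a continuous function $\rho:\R\to(0,\infty)$ such that every triangle meeting
\[
U=\{(r,\vartheta)\mid r>\rho(\vartheta)\}
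\]
has integer size.

A triangle of integer size $m$ lying over $\tau\in\T$ can be placed in the universal cover of $T_\tau$ with its vertices at lattice points and with directed sides $mv_1,mv_2,mv_3$. Project it to $T_\tau$. Each directed side then starts at the origin and runs forward along a seam. So these maps agree on common edges and define a map $U\to Y(\ell)$. At each point of $U$, the circle of directions is sent to a locally injective loop of length $2\pi$ in the link. Links are CAT(1), so this loop is isometrically embedded, and the map is locally an isometric embedding.

Since $U$ is simply connected, the map lifts to $F:U\to X$. Local geodesics in $X$ are geodesics, so $F$ is an isometric embedding on every Euclidean half-plane in $U$. For each $\vartheta_0$, the half-plane
\[
H(\vartheta_0)=\{(r,\vartheta)\mid |\vartheta-\vartheta_0|<\pi/2,\ r\cos(\vartheta-\vartheta_0)\ge R\}
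\]
lies in $U$ once $R=R(\vartheta_0)$ is large. The tiles of $F(H(\vartheta_0))$ are the images of the intersections of $H(\vartheta_0)$ with the triangles of $\Sigma$.

Let $\xi(\vartheta)\in\dT X$ be the endpoint of the ray $r\mapsto F(r,\vartheta)$. The half-planes show that $\xi:\R\to\dT X$ is an isometric embedding on every interval of length less than $\pi$.

\smallskip
\emph{Step 2: Nothing branches off $\xi$.} We claim that the open $\pi/4$-ball about $\xi(\vartheta_0)$ is the arc $\xi\bigl((\vartheta_0-\pi/4,\vartheta_0+\pi/4)\bigr)$. Suppose that $\eta$ lies in the ball but not on the arc. By Theorem~\ref{thm:xie}(1), the closed $\pi/3$-ball about $\xi(\vartheta_0)$ is an $\R$-tree. In this tree, the geodesic from $\xi(\vartheta_0-\pi/3)$ to $\eta$ follows $\xi$ up to some point $\xi(\vartheta_1)$, with $|\vartheta_1-\vartheta_0|<\pi/4$, and then leaves it. By Theorem~\ref{thm:xie}(2), there is a flat sector $S$ whose ideal arc lies in this geodesic and has $\xi(\vartheta_1)$ in its interior.

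Put $H=F(H(\vartheta_0))$ and $K=S\cap H$. The ideal boundaries of $S$ and $H$ intersect in a nondegenerate arc $J$ with one endpoint at $\xi(\vartheta_1)$. By Lemma~\ref{lem:overlap}, $K$ contains a sector with ideal arc $J$. So $K$ is a closed convex planar region whose ideal boundary is exactly $J$. One end $\beta$ of its boundary curve converges to $\xi(\vartheta_1)$. This point is interior to the ideal boundaries of both $S$ and $H$, so after shortening $\beta$ we may assume that it lies in the interiors of both $S$ and $H$.

Every point of $\beta$ lies on a branch line. Indeed, at any other point both $S$ and $H$ would contain a full neighborhood in $X$, and the point would be interior to $K$. Thus $\beta$ is a polygonal curve in the $1$-skeleton of $X$. The angles at its corners are distances between vertices of links, so they take only finitely many values. As $K$ is convex, $\beta$ has finite total turning and hence only finitely many corners. It therefore ends in a straight ray contained in the union of the branch lines.

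The preimage of this ray in $H(\vartheta_0)$ is parallel to a side of every triangle it runs through. This contradicts Lemma~\ref{lem:noray} and proves the claim.

\smallskip
\emph{Step 3: $\xi$ does not close up.} By Step 2, the image of $\xi$ is a component of $\dT X$, and $\xi$ is a locally isometric covering of this component. So either $\xi$ is an isometry onto the component, or $\xi$ is periodic with some period $p\ge\pi$.

Suppose that $\xi$ has period $p$. By Lemma~\ref{lem:overlap}, the half-planes $F(H(0))$ and $F(H(p))$ contain a common sector with ideal arc $\xi([-\pi/3,\pi/3])$. The coordinate $\vartheta$ varies by less than $54^\circ$ on each triangle of $\Sigma$. So if a triangle meets the ray $\vartheta=0$ far enough out, its image lies in the interior of the common sector. This image is a tile of both half-planes. It is therefore also the image of a triangle in $H(p)$, with the same color and the same size.

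But color and size determine a triangle of $\Sigma$, while $H(0)$ and $H(p)$ are disjoint. This contradiction completes the proof.
\end{proof}

\subsection{Proofs of the Main Results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the spaces of Section~\ref{sec:spiral}. Part (1) is Proposition~\ref{prop:diagonal}. By \eqref{eq:table}, the twists of $X_1$ are both negative and those of $X_2$ are both positive, so Proposition~\ref{prop:equal} gives (2). The twists of $X_\Delta$ have opposite signs, and none of its black angles equals a white angle. So Proposition~\ref{prop:opposite} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem A]
A Tits component homeomorphic to $\R$ contains no circle. It is also a complete, locally compact, noncompact length space, so it is unbounded by the Hopf--Rinow Theorem. By Theorem~\ref{thm:main}, $\dT X_\Delta$ has a component homeomorphic to $\R$ and $\dT X_1$ does not.
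\end{proof}

\begin{proof}[Proof of the Corollary]
For $0<t\le1$, let $X^t$ be the diagonal complex of $X_1$ and the copy of $X_2$ scaled by $t$, and put $X^0=X_1$. Each $X^t$ is CAT(0) by Proposition~\ref{prop:diagonal}, and $X^1=X_\Delta$. The metrics on the cells vary continuously with $t$. So for large $n$, the natural equivariant homeomorphisms $X^{k/n}\to X^{(k+1)/n}$, $0\le k<n$, are all $(1+\epsilon)$-bi-Lipschitz. Since $\dT X^0$ and $\dT X^1$ are not homeomorphic, some consecutive pair of these spaces has non-homeomorphic Tits boundaries.
\end{proof}

\end{document}
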